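\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbf{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tor}{\mathfrak{t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spin}{Spin}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
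\newtheorem{defn}[equation]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Spinors, horospheres and Ptolemy equations in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the correspondence between spinors and spin-decorated horospheres, known for real hyperbolic spaces, to every symmetric space of noncompact type and every type of horosphere. Spinors are defined by explicit equations of degree at most three. A bilinear bracket computes their lambda lengths, which satisfy a Ptolemy equation with a correction term.

We then determine exactly when five lambda lengths of an ideal tetrahedron determine the sixth. In an irreducible space this happens if and only if the horospheres are flat or belong to one exceptional family, arising from $\Spin(m+1,m)$ and $\Spin(2m+1,\C)$ with $m\geq 3$ odd. In all these cases we find the complete set of relations among lambda lengths. We also obtain a quadratic Ptolemy equation in the octonionic hyperbolic plane.
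\end{abstract}

\section{Introduction}

Mathews showed in \cite{Mathews}, building on Penrose--Rindler \cite{PR} and Penner \cite{Penner}, that nonzero vectors of $\C^2$ correspond to horospheres in $\hyp^3$ carrying a parallel field of spin frames. The determinant of two vectors is then a complex lambda length, and the six lambda lengths of an ideal tetrahedron obey Ptolemy's equation. Mathews--Varsha \cite{MV} extended these three results to $\hyp^4$ using quaternions. Zymaris \cite{Zymaris} extended them to every real hyperbolic space $\hyp^n$ using Clifford algebras.

All of these constructions rest on $2\times2$ matrices. In this paper we do without them, and find the full range of the three results among symmetric spaces of noncompact type.

Let $X$ be such a space. Its \emph{spin isometry group} $G$ is the group of real points of the simply connected algebraic group having the same Lie algebra as the isometry group of $X$. For $X=\hyp^n$ this is $\Spin(n,1)$. Fix a nonzero tangent vector $h$ to $X$, regular or singular. A \emph{horosphere of type $h$} is the projection to $X$ of a strong stable leaf of the geodesic flow on the $G$-orbit of $h$. In rank one this is a horosphere in the usual sense, and for regular $h$ it is a horocycle in the sense of \cite{Helgason}. A \emph{spin decoration} is a field of spin frames along the horosphere, any two of which become asymptotic under parallel transport towards its centre. After discarding the factors of $X$ in which the horospheres project to points, we assume throughout that $h$ has a nonzero component in each irreducible factor.

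In Section~\ref{Sec:spinors} we define a real algebra $\A\supset G$, an idempotent $\Pi\in\A$, and a set of \emph{spinors} in the vector space $\A\Pi$. Spinors are the elements of full rank which satisfy certain explicit quadratic and cubic equations. For $\hyp^3$ we have $\A\Pi=\C^2$, and the spinors are all the nonzero vectors.

\begin{theorem}\label{Thm:1}
For every symmetric space $X$ of noncompact type and every $h$, there is a $G$-equivariant diffeomorphism between the space of spinors and the space of spin-decorated horospheres of type $h$.
\end{theorem}

Call two horospheres \emph{opposite} if their centres are joined by a geodesic. Two horospheres of type $h$ can be opposite only when $h$ is \emph{reversible}, meaning that some element of $G$ sends $h$ to $-h$. We assume this from now on whenever lambda lengths appear. It is automatic in rank one.

Two opposite spin-decorated horospheres have distinguished frames which differ by a translation and a rotation. Together these form an element $\lambda_{12}$ of the centraliser $L$ of $h$ in $G$, the \emph{lambda length}. The group $L$ embeds in the algebra $\Pi\A\Pi$, and there is a real-bilinear bracket $\{\cdot,\cdot\}$ on $\A\Pi$ with values in this algebra.

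\begin{theorem}\label{Thm:2}
Spinors $\kappa_1,\kappa_2$ correspond to opposite horospheres if and only if $\{\kappa_1,\kappa_2\}$ is invertible in $\Pi\A\Pi$. In that case $\{\kappa_1,\kappa_2\}=\lambda_{12}$.
\end{theorem}

By a spin-decorated \emph{ideal triangle}, \emph{tetrahedron} or \emph{$d$-gon} we mean an ordered collection of $3$, $4$ or $d$ pairwise opposite spin-decorated horospheres of type $h$.

\begin{theorem}\label{Thm:3}
The lambda lengths of a spin-decorated ideal tetrahedron with spinors $\kappa_0,\dots,\kappa_3$ satisfy
\[
\lambda_{02}=\lambda_{01}\lambda_{31}^{-1}\lambda_{32}+\lambda_{03}\lambda_{13}^{-1}\lambda_{12}+\{\theta_0,\theta_2\},
\]
where $\theta_j=\kappa_j-\kappa_1\lambda_{31}^{-1}\lambda_{3j}-\kappa_3\lambda_{13}^{-1}\lambda_{1j}$ depends only on the face $1,3,j$. The last term vanishes on each fundamental representation on which $h$ has only two eigenvalues.
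\end{theorem}

For $\hyp^n$ the last sentence applies to the spin representations, and we recover the Ptolemy equations of \cite{Mathews,MV,Zymaris}. The essential feature of those equations is that they compute one lambda length from the other five. Our main theorem decides when \emph{any} formula can do this.

Call $(X,h)$ \emph{exceptional} if $G=\Spin(m+1,m)$ or $\Spin(2m+1,\C)$ with $m\geq3$ odd, and $h$ acts in the vector representation, in a suitable basis, as a positive multiple of $\diag(I_m,0,-I_m)$. The centres of the horospheres are then the maximal isotropic subspaces. The horospheres are free two-step nilpotent groups on $m$ generators over $\R$ or $\C$, and are not flat.

\begin{theorem}\label{Thm:4}
The following are equivalent.
\begin{enumerate}
\item On spin-decorated ideal tetrahedra, $\lambda_{02}$ is a function of $\lambda_{01},\lambda_{12},\lambda_{23},\lambda_{03},\lambda_{13}$.
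\item The same holds on some dense open set of spin-decorated ideal tetrahedra.
\item A spin-decorated ideal triangle is determined up to spin isometry by its lambda lengths.
\item In each irreducible factor of $X$, either the horospheres are intrinsically flat, or the factor with its component of $h$ is exceptional.
\end{enumerate}
\end{theorem}

No regularity is assumed of the function in (i) or (ii). When it exists, it is given by \eqref{Eqn:Ptolemy} below. The flat cases include real hyperbolic spaces, Hermitian spaces of tube type with centres on the Shilov boundary, and three spaces of type $E_7$. Among spaces of rank one, only the real hyperbolic spaces satisfy (iv).

{\flushleft\textbf{Example.}}
In the complex hyperbolic plane, a spinor amounts to a nonzero null vector for the Hermitian form $\bar y_+y'_-+\bar y_-y'_+-\bar y_0y'_0$ on $\C^3$. Here $L\cong\C^*$ and the bracket is the Hermitian form. Take
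\[
\kappa_0=(\tfrac12,1,1),\quad \kappa_1=(1,0,0),\quad \kappa_2=(2,2e^{i\phi},1),\quad \kappa_3=(0,0,1).
\]
Then $\lambda_{01}=\lambda_{12}=\lambda_{13}=1$, $\lambda_{03}=\frac12$ and $\lambda_{23}=2$ for all $\phi$. But $\lambda_{02}=2+\frac12-2e^{i\phi}$ runs around a circle. Its three summands are those of Theorem~\ref{Thm:3}.

{\flushleft\textbf{Approach.}}
We identify both spinors and spin-decorated horospheres with $G/N$, where $N$ is the horospherical group of $h$. The work in Theorem~\ref{Thm:1} lies in solving the spinor equations, and Theorems~\ref{Thm:2} and~\ref{Thm:3} then follow quickly. For Theorem~\ref{Thm:4} we construct a transformation of ideal triangles which preserves lambda lengths. If (ii) holds, it must be the identity. This forces inversion in $N$ to extend to an automorphism of a complex flag variety, and Demazure's description \cite{Demazure} of such automorphisms leaves a short list. Each case on the list is decided by whether a certain coweight lies in the coroot lattice.

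{\flushleft\textbf{Hyperbolic geometry applications.}}
In Section~\ref{Sec:hyperbolic} we make the theory explicit in rank one. Although (i) fails in the hyperbolic planes over $\C$, $\Q$ and $\Oc$, the six lambda lengths there satisfy an exact equation
\[
|q_{02}-q_{03}-q_{32}|^2=4\,\Re q_{03}\,\Re q_{32},
\]
where $q_{jk}$ is an explicit function of $\lambda_{j1}^{-1}\lambda_{jk}\lambda_{1k}^{-1}$ (Proposition~\ref{Prop:rank_one}). Over $\C$ and $\Q$ this is a form of a known Gram matrix relation; compare \cite{PP,Platis}. Over $\Oc$, the closest result we know is Platis's Ptolemy inequality for real cross-ratios \cite{Platis}.

{\flushleft\textbf{Cluster algebra applications.}}
Mathews \cite[Theorem 4(ii)]{Mathews} identified spin-decorated ideal $d$-gons in $\hyp^3$ with the nowhere vanishing solutions of the Pl\"ucker relations. In Section~\ref{Sec:cluster} we extend this as follows.

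\begin{theorem}\label{Thm:5}
Let $d\geq3$ and fix a triangulation of a convex $d$-gon. The lambda lengths of its $2d-3$ edges determine a spin-decorated ideal $d$-gon up to spin isometry if and only if the conditions of Theorem~\ref{Thm:4} hold. In that case lambda lengths identify the spin isometry classes of such $d$-gons with the solutions of the antisymmetry, triangle and Ptolemy relations \eqref{Eqn:relations}.
\end{theorem}

{\flushleft\textbf{Other related work.}}
The space $G/N$, its embeddings in representations, and the invariant of a pair given by the Bruhat decomposition are classical. For split $G$ and regular $h$, points of $G/N$ are the decorated flags of Fock--Goncharov \cite{FG}, whose coordinates already show the need for face terms when $G=SL(3,\R)$. In the split regular case our spinor equations reduce to Kostant's quadrics \cite{Lichtenstein}. Our remaining equations are modelled on the identity for generalised minors in \cite{FZ}.

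The Ptolemy equation without correction term is that of Berenstein--Retakh \cite{BR}. Positive answers to (i) are known in several flat cases besides $\hyp^n$; see \cite{AGRW} for symplectic groups, \cite{GK} for general linear groups, and \cite{GKNW} for related structures for $\Spin(p,q)$. Lewis--Short \cite{LS} treat real-valued lambda lengths in $\hyp^n$. The map $x$ of Section~\ref{Sec:Ptolemy} is a version of Tits's $\mu$-map, and the condition $a=b$ there is analogous to the definition of a special Moufang set \cite{DS}. We have not found the classification of Theorem~\ref{Thm:4}, or its exceptional family, in the literature.

\section{Spinors and their equations}\label{Sec:spinors}

Let $\g$ be the Lie algebra of the isometry group of $X$, let $G_\C$ be the simply connected group with Lie algebra $\g_\C$, and let $\sigma$ be its complex conjugation. The fixed group $G$ of $\sigma$ is connected. Let $K$ be the stabiliser of the base point $o$ of $h$, with Cartan decomposition $\g=\kk\oplus\p$, so that $h\in\p=T_oX$.

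Write $\g=\n^-\oplus\lev\oplus\n$ for the sums of the negative, zero and positive eigenspaces of $\ad h$. Put $N=\exp\n$, $N^-=\exp\n^-$, $L=Z_G(h)$ and $P=LN$. A subscript $\C$ denotes complexification. Multiplication $N^-\times L\times N\to G$ is a diffeomorphism onto a dense open set, and likewise over $\C$.

Choose a maximal torus $T\subset G_\C$ whose Lie algebra $\tor$ contains $h$, and simple roots $\alpha_i$ with $\alpha_i(h)\geq0$. Call $i$ \emph{marked} if $\alpha_i(h)>0$. We identify $\tor$ with its dual by the Killing form $(\cdot,\cdot)$. Let $V_i$ be the fundamental representations, with highest weights $\omega_i$ and highest weight vectors $v_i$. The $\omega_i$ form a basis for the characters of $T$, and $h$ is a positive combination of the marked $\omega_i$.

Let $V_i^+$ be the top eigenspace of $h$ in $V_i$. It is the space of $N$-fixed vectors, and is an irreducible $L_\C$-module. If $i$ is marked then $V_i^+=\C v_i$. Put
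\[
V=\bigoplus_iV_i,\qquad V^+=\bigoplus_iV_i^+,\qquad \A_\C=\bigoplus_i\End(V_i).
\]
Let $\Pi\in\A_\C$ project each $V_i$ onto $V_i^+$ along the other eigenspaces of $h$. Then $\Pi$ commutes with $L_\C$, and $u\Pi=\Pi=\Pi a$ for $u\in N_\C$ and $a\in N_\C^-$.

The group $G_\C$ embeds in $\A_\C$ and spans it. Both conjugation by $\sigma$ and duality permute the fundamental representations. Hence $\sigma$ extends to an antilinear automorphism of $\A_\C$, and $g\mapsto g^{-1}$ extends to a linear anti-automorphism $\dagger$ commuting with $\sigma$. Let $\A$ be the real algebra fixed by $\sigma$. It contains $G$, and it contains $\Pi$ because $h$ is real with real eigenvalues. Since $h^\dagger=-h$, the idempotent $\Pi^\dagger$ projects each $V_i$ onto the bottom eigenspace of $h$. By our standing assumption $h$ is nonzero on every $V_i$, so $\Pi^\dagger\Pi=0$.

We need two kinds of $G_\C$-equivariant map. The first is the Casimir tensor $\Omega=\sum_aY_a\otimes Y^a$, where $Y_a,Y^a$ are dual bases of $\g_\C$, acting on $V\otimes V$. For the second, write $2\omega_j-\alpha_j=\sum_{i\neq j}m_{ij}\omega_i$. The $m_{ij}$ are nonnegative integers with sum at most $3$. If $F_j$ is a root vector for $-\alpha_j$, then $v_j\wedge F_jv_j$ generates the unique summand of $V_j\otimes V_j$ of highest weight $2\omega_j-\alpha_j$. Let
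\[
\varphi_j\colon V_j\otimes V_j\longrightarrow\bigotimes_{i\neq j}V_i^{\otimes m_{ij}}
\]
be the equivariant map which sends this vector to $\bigotimes v_i^{\otimes m_{ij}}$ and kills the other summands.

\begin{defn}
A \emph{spinor} is an element $\kappa\in\A\Pi$ which is injective on $V^+$ and satisfies
\begin{align}
\Omega\circ(\kappa\otimes\kappa)&=(\kappa\otimes\kappa)\circ\Omega,\label{Eqn:S1}\\
\varphi_j\circ(\kappa\otimes\kappa)&=\Big(\bigotimes_{i\neq j}(\kappa|_{V_i})^{\otimes m_{ij}}\Big)\circ\varphi_j\quad\text{for each unmarked }j.\label{Eqn:S2}
\end{align}
\end{defn}

\begin{lem}\label{Lem:stabiliser}
An element $g\in G_\C$ satisfies $g\Pi=\Pi$ if and only if $g\in N_\C$. In particular $L_\C$ acts faithfully on $V^+$.
\end{lem}

\begin{proof}
The pointwise stabiliser of $V^+$ contains $N_\C$ and is normalised by $P_\C$. It fixes every $v_i$, so it lies in the standard maximal unipotent subgroup. It is thus a normal unipotent subgroup of $P_\C$, and so lies in $N_\C$.
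\end{proof}

Accordingly we identify $l\in L$ with $l\Pi\in\Pi\A\Pi$.

We use Kostant's theorem, in the form given in \cite{Lichtenstein}: a nonzero vector $y$ in the irreducible module of highest weight $\nu$ is $G_\C$-conjugate to a highest weight vector if and only if $\Omega(y\otimes y)=(\nu,\nu)\,y\otimes y$.

\begin{prop}\label{Prop:orbit}
The spinors form a submanifold of $\A\Pi$, and $gN\mapsto g\Pi$ is a diffeomorphism from $G/N$ onto it.
\end{prop}

\begin{proof}
Define complex spinors by replacing $\A$ with $\A_\C$. The maps $\Omega$ on $V_i\otimes V_j$, and $\varphi_j$ for unmarked $j$, commute with $h$, which has the same top eigenvalue on their source and target. So $\Pi$ is a complex spinor. By equivariance, complex spinors are preserved by left multiplication by $G_\C$. We use this action to move an arbitrary complex spinor $\kappa$ to $\Pi$.

\emph{Step 1: we may assume $\kappa v_i=v_i$ for all $i$.} Put $y_i=\kappa v_i\neq0$. By \eqref{Eqn:S1},
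\[
\Omega(y_i\otimes y_j)=(\omega_i,\omega_j)\,y_i\otimes y_j\quad\text{for all }i,j.
\]
Hence the Casimir operator has the same eigenvalue on $y=\bigotimes y_i$ as on $\bigotimes v_i$. That eigenvalue occurs only on the summand of $\bigotimes V_i$ of highest weight $\rho=\sum\omega_i$, so $y$ lies in this summand. Also $\Omega(y\otimes y)=(\rho,\rho)\,y\otimes y$. By Kostant's theorem some $g\in G_\C$ satisfies $y_i\in\C^*gv_i$ for all $i$, and we can absorb the scalars into $T$.

\emph{Step 2: $\kappa$ preserves $V^+$.} Let $k$ be marked. For any $y\in V_i$, the component of $\Omega(v_k\otimes y)$ whose first factor has weight $\omega_k$ is $v_k\otimes\omega_ky$. If $y\in V_i^+$ there is no other component, and $\omega_k$, being central in $\lev_\C$, acts on $y$ by $(\omega_k,\omega_i)$. So \eqref{Eqn:S1} gives $\Omega(v_k\otimes\kappa y)=(\omega_k,\omega_i)\,v_k\otimes\kappa y$, whence $\omega_k\kappa y=(\omega_k,\omega_i)\kappa y$. As $h$ is a combination of the marked $\omega_k$, we obtain $h\kappa y=\omega_i(h)\kappa y$, that is, $\kappa y\in V_i^+$.

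\emph{Step 3: we may assume $\kappa$ is a scalar $c_i$ on each $V_i^+$.} On $V^+\otimes V^+$, the operator $\Omega$ agrees with the nondegenerate tensor in $\lev_\C\otimes\lev_\C$ dual to the Killing form. Regard $\lev_\C$ as a subspace of $\End(V^+)$, by Lemma~\ref{Lem:stabiliser}. Conjugation by $\kappa|_{V^+}$ fixes this tensor, so it restricts to an automorphism $\gamma$ of $\lev_\C$.

Since $\kappa$ fixes each $v_i$, the automorphism $\gamma$ preserves the Borel subalgebra of $\lev_\C$ stabilising the lines $\C v_i$, and fixes its characters $\omega_i$. After multiplying $\kappa$ by an element of the unipotent radical of the corresponding Borel subgroup, we may assume $\gamma(\tor)=\tor$. Then $\gamma$ is the identity on $\tor$, so $\gamma=\Ad t$ for some $t\in T$. Replace $\kappa$ by $t^{-1}\kappa$ and apply Schur's lemma.

\emph{Step 4.} Choose $s\in T$ with $\omega_i(s)=c_i$ for all $i$. For unmarked $j$ the vector $v_j\wedge F_jv_j$ lies in $V_j^+\otimes V_j^+$, and evaluating \eqref{Eqn:S2} on it gives $c_j^2=\prod c_i^{m_{ij}}$, that is, $\alpha_j(s)=1$. So $s$ is central in $L_\C$ and $\kappa=s\Pi$.

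Thus the complex spinors form the orbit $G_\C\Pi$, a smooth locally closed subvariety. The spinors are the fixed points of $\sigma$ on it, so they form a submanifold. If $g\Pi$ is fixed by $\sigma$, then $\sigma(g)=g\exp Y$ with $Y\in\n_\C$, and applying $\sigma$ again gives $\sigma Y=-Y$. So $g\exp(Y/2)$ lies in $G$ and gives the same spinor. Hence $G$ is transitive on spinors, with stabiliser $N$.
\end{proof}

\section{From spin frames to horospheres}

A \emph{frame} at $p\in X$ is a linear isometry $T_oX\to T_pX$ which is the derivative of an element of $G$. For $\hyp^n$ these are the oriented orthonormal frames. The bundle of frames is finitely covered by the principal $K$-bundle $G\to X$, $g\mapsto go$, whose points we call \emph{spin frames}. For $D\in\p$, the curve $g\exp(tD)$ is the parallel transport of $g$ along the geodesic with initial velocity $g_*D$.

The \emph{centre} of a spin frame $g$ is the endpoint $g\xi$ of the ray $g\exp(th)o$, $t\geq0$, in the visual boundary. We use the standard facts that $P$ is the stabiliser of $\xi$, that $P$ is transitive on $X$, that $P\cap K=L\cap K$, and that $L=\exp(\lev\cap\p)(L\cap K)$; see \cite[\S2.17]{Eberlein}.

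Give $G$ a left-invariant Riemannian metric. Call spin frames $g,g'$ \emph{asymptotic} if the distance from $g\exp(th)$ to $g'\exp(th)$ tends to $0$ as $t\to+\infty$.

\begin{defn}
A \emph{spin-decorated horosphere} of type $h$ is an equivalence class $W$ of asymptotic spin frames. Its underlying \emph{horosphere} is its projection to $X$.
\end{defn}

\begin{lem}\label{Lem:cosets}
The spin-decorated horospheres are the cosets $gN$.
\end{lem}

\begin{proof}
The frames $g$ and $gy$ are asymptotic if and only if $\exp(-th)\,y\exp(th)\to1$. This holds for $y\in N$. Conversely, if it holds then $y\in N^-LN$, since this is a neighbourhood of $1$ invariant under conjugation by $\exp(th)$. The three factors of $y$ must then converge to $1$ separately, which forces the first two to be trivial.
\end{proof}

Since $N\cap K=1$, the class $W=gN$ contains exactly one spin frame at each point of the horosphere $gNo$, and all these frames have the same centre. In the upper half space model of $\hyp^n$ with $\xi=\infty$, the group $N$ consists of horizontal translations. So there $W$ is a parallel field of outward spin frames, as in \cite{Mathews}.

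\begin{proof}[Proof of Theorem~\ref{Thm:1}]
By Proposition~\ref{Prop:orbit} and Lemma~\ref{Lem:cosets}, the map $\kappa\mapsto\{g\in G\mid g\Pi=\kappa\}$ is an equivariant diffeomorphism from spinors to the space $G/N$ of spin-decorated horospheres.
\end{proof}

A horosphere is isometric to $N$ with a left-invariant metric. It is therefore flat if and only if $N$ is abelian, since a left-invariant metric on a nonabelian nilpotent group has Ricci curvatures of both signs \cite[Theorem 2.4]{Milnor}.

\section{Spin decorations and lambda lengths}

From now on $h$ is reversible. Fix $w\in K$ with $\Ad(w)h=-h$. It normalises $L$, exchanges $N$ and $N^-$, and satisfies $w\Pi w^{-1}=\Pi^\dagger$. We regard the frames $f\in W$ as pointing outward, and call $fw$ the associated \emph{inward} frame. The choice of $w$ generalises the choice of half turn in \cite{Mathews}.

\begin{lem}\label{Lem:opposite}
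The spin-decorated horospheres $W_1=g_1N$ and $W_2=g_2N$ are opposite if and only if $w^{-1}g_1^{-1}g_2\in N^-\lambda N$ for some $\lambda\in L$. In that case the union of the geodesics joining their centres meets each horosphere in exactly one point, and the frames $f_{12}\in W_1$ and $f_{21}\in W_2$ at these points satisfy
\begin{equation}\label{Eqn:lambda}
f_{21}=f_{12}\,w\,\lambda.
\end{equation}
\end{lem}

\begin{proof}
The geodesics ending at $\xi$ are the curves $p\exp(th)o$ with $p\in P$, and such a geodesic begins at $pw\xi$. So the centres are joined by a geodesic if and only if $g_1^{-1}g_2\in PwP=wN^-LN$.

In that case, after changing coset representatives and applying $G$, we may assume $g_1=1$ and $g_2=w\lambda$. The stabiliser of $w\xi$ in $P$ is $P\cap LN^-=L$, so the union of the geodesics is $Lo$. If $uo=lo$ with $u\in N$ and $l\in L$, then $l^{-1}u\in P\cap K\subset L$, so $u=1$. Thus $Lo$ meets $No$ only at $o$. As $w\lambda$ preserves $Lo$, this set meets $w\lambda No$ only at $w\lambda o$. Hence $f_{12}=1$ and $f_{21}=w\lambda$.
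\end{proof}

\begin{defn}
The \emph{lambda length} $\lambda_{12}\in L$ from $W_1$ to $W_2$ is the element $\lambda$ in \eqref{Eqn:lambda}.
\end{defn}

To see its meaning, write $\lambda_{12}=\exp(D)\,k$ with $D\in\lev\cap\p$ and $k\in L\cap K$. Then $D$ is the displacement from one horosphere to the other, measured in the inward frame of $W_1$. After parallel transport along this displacement, the rotation $k$ takes the inward frame of $W_1$ to the outward frame of $W_2$. Exchanging the indices in \eqref{Eqn:lambda} gives the antisymmetry relation
\begin{equation}\label{Eqn:antisymmetry}
w\lambda_{21}=(w\lambda_{12})^{-1}.
\end{equation}
The proof above also shows that $G$ acts transitively on the pairs with a given lambda length. The action is free, since $N\cap N^-=1$.

\begin{defn}
The \emph{bracket} of $\kappa_1,\kappa_2\in\A\Pi$ is $\{\kappa_1,\kappa_2\}=w^{-1}\kappa_1^\dagger\kappa_2\in\Pi\A\Pi$.
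\end{defn}

The bracket is real-bilinear and $G$-invariant. For a spinor $\kappa$ we have $\{\kappa,\kappa\}=w^{-1}\Pi^\dagger\Pi=0$.

\begin{lem}\label{Lem:bigcell}
For $y\in G$, the following are equivalent: $\Pi y\Pi$ is invertible in $\Pi\A\Pi$; $y\in N_\C^-L_\C N_\C$; $y\in N^-LN$. If $y\in N^-\lambda N$ then $\Pi y\Pi=\lambda$.
\end{lem}

\begin{proof}
The last statement follows from $\Pi N^-=\Pi=N\Pi$, and shows that the third condition implies the first. The second implies the third, because the factorisation is unique and so is fixed by $\sigma$.

Suppose $\Pi y\Pi$ is invertible. By the Bruhat decomposition $y\in B^-sB$, where $B,B^-$ are the standard and opposite Borel subgroups and $s$ normalises $T$. For marked $k$ the $v_k$-coefficient of $yv_k$ is nonzero, which forces $s\omega_k=\omega_k$. So $s$ fixes $h$ and lies in $L_\C$, giving the second condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:2}]
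If $\kappa_i=g_i\Pi$, then $\{\kappa_1,\kappa_2\}=w^{-1}\Pi^\dagger g_1^{-1}g_2\Pi=\Pi\,w^{-1}g_1^{-1}g_2\,\Pi$. Now apply Lemmas~\ref{Lem:opposite} and~\ref{Lem:bigcell}.
\end{proof}

\section{Ptolemy equations}\label{Sec:Ptolemy}

\begin{proof}[Proof of Theorem~\ref{Thm:3}]
By Theorem~\ref{Thm:2} and $\{\kappa_i,\kappa_i\}=0$, we have $\{\kappa_1,\theta_2\}=\{\kappa_3,\theta_2\}=0$, that is, $\kappa_1^\dagger\theta_2=\kappa_3^\dagger\theta_2=0$. Hence
\[
\{\theta_0,\theta_2\}=\{\kappa_0,\theta_2\}=\lambda_{02}-\lambda_{01}\lambda_{31}^{-1}\lambda_{32}-\lambda_{03}\lambda_{13}^{-1}\lambda_{12}.
\]
For the last statement we may assume $\kappa_1=\Pi$ and $\kappa_3=w\lambda_{13}\Pi$. Then $\lambda_{12}=\Pi w^{-1}\kappa_2$, and $\lambda_{32}=\lambda_{31}\Pi\kappa_2$ by \eqref{Eqn:antisymmetry}. So $\theta_2=(1-\Pi-\Pi^\dagger)\kappa_2$, which vanishes on $V_i$ if $h$ has only two eigenvalues there.
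\end{proof}

For Theorem~\ref{Thm:4} we need an analogue of Penner's lengths of horocyclic arcs \cite{Penner}. If $W_j$ and $W_k$ are both opposite to $W_i$, put
\[
u^i_{jk}=f_{ij}^{-1}f_{ik}\in N,\qquad\text{so that}\qquad u^i_{jk}u^i_{kl}=u^i_{jl}.
\]
Define a polynomial map $\mu\colon N\to\Pi\A\Pi$ by $\mu(u)=\Pi uw\Pi$. By \eqref{Eqn:lambda} and \eqref{Eqn:antisymmetry} we have $f_{ji}^{-1}f_{ki}=w\lambda_{ji}\,u^i_{jk}\,w\lambda_{ik}$, and therefore
\begin{equation}\label{Eqn:hlength}
\{\kappa_j,\kappa_k\}=\lambda_{ji}\,\mu(u^i_{jk})\,\lambda_{ik}.
\end{equation}
Let $N^\times$ be the set where $\mu$ is invertible, so that $\mu(N^\times)\subset L$. By Lemma~\ref{Lem:bigcell}, $N^\times$ is the set of real points of
\[
N_\C^\times=\{u\in N_\C\mid uw\in N_\C^-P_\C\}.
\]
This is Zariski open in $N_\C$. It is nonempty because the Zariski open sets $N_\C wP_\C$ and $N_\C^-P_\C$ meet. So $N^\times$ is dense and open in $N$, and Zariski dense in $N_\C$.

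Spin isometry classes of ideal triangles are parametrised by $(\lambda_{12},\lambda_{13},u^1_{23})\in L\times L\times N^\times$. By \eqref{Eqn:hlength}, condition (iii) of Theorem~\ref{Thm:4} thus says that $\mu$ is injective on $N^\times$. When it is, the identity $u^1_{02}=u^1_{03}u^1_{32}$ becomes the Ptolemy equation
\begin{equation}\label{Eqn:Ptolemy}
\lambda_{02}=\lambda_{01}\;\mu\Big(\mu^{-1}\big(\lambda_{01}^{-1}\lambda_{03}\lambda_{13}^{-1}\big)\,\mu^{-1}\big(\lambda_{31}^{-1}\lambda_{32}\lambda_{12}^{-1}\big)\Big)\;\lambda_{12}.
\end{equation}

The obstruction to such an equation is the following. Call a homeomorphism $\psi$ of $N^\times$ with $\mu\circ\psi=\mu$ a \emph{hidden symmetry}.

\begin{lem}\label{Lem:hidden}
If condition (ii) of Theorem~\ref{Thm:4} holds, then every hidden symmetry is the identity.
\end{lem}

\begin{proof}
The quadruples in which all pairs except possibly $W_0,W_2$ are opposite are parametrised by $G\times L^3\times N^\times\times N^\times$, via
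\[
W_1=gN,\quad W_3=gw\lambda_{13}N,\quad W_0=gu^{-1}w\lambda_{10}N,\quad W_2=gu'w\lambda_{12}N.
\]
Here $u=u^1_{03}$ and $u'=u^1_{32}$. The ideal tetrahedra form the dense open subset where $uu'\in N^\times$. Replacing $u'$ by $\psi(u')$ is a homeomorphism of the whole parameter space, and by \eqref{Eqn:hlength} it preserves the five lambda lengths other than $\lambda_{02}$. So (ii) gives $\mu(uu')=\mu(u\psi(u'))$ on a dense set. By continuity,
\[
\Pi\,u\,\big(u'-\psi(u')\big)\,w\Pi=0\quad\text{for all }u\in N,\ u'\in N^\times.
\]
Thus $\Pi$ kills the $N$-submodule of $V$ generated by the image of $(u'-\psi(u'))w\Pi$. But by Engel's theorem a nonzero $N$-submodule contains a nonzero fixed vector, and $\Pi$ is the identity on fixed vectors. So $u'w\Pi=\psi(u')w\Pi$. By Lemma~\ref{Lem:stabiliser}, $w^{-1}u'^{-1}\psi(u')w\in N\cap N^-=1$.
\end{proof}

It is convenient to describe $\mu$ without reference to $w$. The elements of $G$ sending $h$ to $-h$ form the coset $Lw^{-1}$. By uniqueness of factorisation in $N^-LN$, an element $u\in N$ lies in $N^\times$ if and only if there are $a,b\in N^-$ such that
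\begin{equation}\label{Eqn:aub}
x=aub\quad\text{satisfies}\quad\Ad(x)h=-h.
\end{equation}
The elements $a=a(u)$, $b=b(u)$ and $x=x(u)$ are then unique, and $x(u)=\mu(u)w^{-1}$. The same statements hold over $\C$, where $a,b,x$ are regular maps on $N_\C^\times$. These maps are products of the corresponding maps for the simple factors of $G_\C$.

\begin{lem}\label{Lem:rotation}
If every hidden symmetry is the identity, then $a=b$ on $N_\C^\times$.
\end{lem}

\begin{proof}
Conjugation by $x$ exchanges $N$ and $N^-$. So if $(a,u,b)$ satisfies \eqref{Eqn:aub}, then
\[
(a',u',b')=(b,\;x^{-1}ax,\;x^{-1}ux)
\]
again lies in $N^-\times N\times N^-$. Its product is $bx^{-1}(au)x=bx^{-1}(xb^{-1})x=x$. This transformation of triples has the continuous inverse $(a',u',b')\mapsto(xu'x^{-1},xb'x^{-1},a')$. Hence $u\mapsto u'$ is a hidden symmetry. If it is the identity, then $a(u)=a(u')=b(u)$ on $N^\times$, and so on $N_\C^\times$ by Zariski density.
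\end{proof}

The next two lemmas concern a single simple factor of $G_\C$, for which we keep the same notation. We number simple roots as in \cite{Bourbaki}. We use Demazure's theorem \cite[Th\'eor\`eme 1]{Demazure}, which over $\C$ goes back to Onishchik: if $G_\C$ is simple and $P_\C$ is a proper parabolic subgroup, then the Lie algebra of holomorphic vector fields on $G_\C/P_\C$ is $\g_\C$, unless there is exactly one marked root and the type and marked root are
\begin{equation}\label{Eqn:list}
(B_m,\alpha_m),\quad(C_m,\alpha_1)\quad(m\geq2),\qquad\text{or}\qquad(G_2,\alpha_1).
\end{equation}

\begin{lem}\label{Lem:list}
Let $G_\C$ be simple and suppose $a=b$ on $N_\C^\times$. Then $\n_\C$ is abelian, or we are in one of the cases \eqref{Eqn:list}.
\end{lem}

\begin{proof}
In $\FF=G_\C/P_\C$ consider the points $y_+=P_\C$ and $y_-=wP_\C$, and the open cells $C_-=N_\C y_-$ and $C_+=N_\C^-y_+$. These cells are copies of $N_\C$ and $N_\C^-$, so each has an involution given by inversion in the group. Their intersection is $N_\C^\times y_-$. For $u\in N_\C^\times$, the element $x$ exchanges $y_+$ and $y_-$, while $a$ and $b$ fix $y_-$. Hence
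\[
uy_-=a^{-1}xb^{-1}y_-=a^{-1}y_+,\qquad u^{-1}y_-=bx^{-1}ay_-=by_+.
\]
Since $a=b$, the two involutions agree on the intersection. They therefore define an involution $\iota$ of $U=C_+\cup C_-$.

The complement of $U$ has codimension at least $2$. Indeed, an irreducible divisor contained in it would be a component both of $\FF\setminus C_-$ and of $\FF\setminus C_+$. It would then be invariant under the connected groups $L_\C N_\C$ and $L_\C N_\C^-$, hence under $G_\C$, which is impossible.

So sections of the anticanonical bundle over $U$ extend to $\FF$, and $\iota$ acts linearly on the space of these sections. The anticanonical bundle of $\FF$ is very ample, and in the resulting embedding $\iota$ is the restriction of a projective transformation. Thus $\iota$ extends to an automorphism of $\FF$. It fixes $y_+$ and $y_-$, and its derivative at $y_-$ is $-1$.

Outside the cases \eqref{Eqn:list}, $\iota$ acts on vector fields as a Lie algebra automorphism $\iota_*$ of $\g_\C$. It preserves the subalgebra $\lev_\C\oplus\n_\C$ of fields vanishing at $y_+$, and hence its Killing-orthogonal complement $\n_\C$. Evaluation at $y_-$ identifies $\n_\C$ with $T_{y_-}\FF$, so $\iota_*=-1$ on $\n_\C$. A Lie algebra on which $-1$ is an automorphism is abelian.
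\end{proof}

If $G_\C$ is simple and $\n_\C$ is abelian, then there is exactly one marked root, and it has coefficient $1$ in the highest root. So in every case of Lemma~\ref{Lem:list}, $h$ is a positive multiple of a fundamental coweight $\eta$. Put $c=\exp(\pi i\eta)$. Conjugation by $c$ acts by $(-1)^j$ on the $j$-eigenspace of $\ad\eta$. Since $\Ad(x)\eta=-\eta$, we have
\begin{equation}\label{Eqn:c}
x(cuc^{-1})=c\,x(u)\,c^{-1}=c^2x(u).
\end{equation}
As $G_\C$ is simply connected, $c^2=1$ if and only if $\eta$ lies in the coroot lattice.

\begin{lem}\label{Lem:cases}
Let $G_\C$ be simple. If $\n_\C$ is abelian, or in the case $(B_m,\alpha_m)$ with $m$ odd, the map $x$ is injective on $N_\C^\times$. In the other cases of \eqref{Eqn:list} we have $c^2=1$.
\end{lem}

\begin{proof}
We first locate $\eta$, using the tables of \cite{Bourbaki}. If $\n_\C$ is abelian then $\eta$ is a nonzero minuscule coweight, so it is not in the coroot lattice. For $G_2$ the coweight and coroot lattices coincide. For $(C_m,\alpha_1)$, $\eta=\varepsilon_1$ is the coroot of $2\varepsilon_1$. For $(B_m,\alpha_m)$, $\eta=\varepsilon_1+\dots+\varepsilon_m$, and the coroot lattice consists of the integer vectors with even sum. So $c^2\neq1$ exactly in the cases where we claim injectivity. By \eqref{Eqn:c}, it remains to show in these cases that $x(u')=x(u)$ implies $u'\in\{u,cuc^{-1}\}$.

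Suppose $\n_\C$ is abelian. Write $u=\exp E$, $a=\exp(-F')$ and $b=\exp(-F)$, so that $\ad\eta$ has eigenvalue $1$ on $E$ and $-1$ on $F,F'$. The equation $\Ad(ub)\eta=-\Ad(a^{-1})\eta$ reads
\[
\eta-E-F-[E,F]-\tfrac12[E,[E,F]]=-\eta-F'.
\]
Comparing eigenspaces gives $F'=F$ and $[E,F]=2\eta$. Thus $(E,2\eta,F)$ is an $\mathfrak{sl}_2$-triple. Computing in $SL(2,\C)$, we find $x=\exp(\frac\pi2J)$, where $J=E-F$ is conjugate to $2i\eta$.

The eigenvalues of $\ad J$ are $0,\pm2i$, so the fixed algebra of $\Ad x$ is the centraliser of $J$. This is conjugate to $\lev_\C$, so its centre is the line $\C J$. Thus $x$ determines this line, and the eigenvalues then determine $\pm J$. Taking the component in $\n_\C$ gives $\pm E$, as required.

In the case $(B_m,\alpha_m)$, use the vector representation $\C^m\oplus\C\oplus\C^m$ with quadratic form $2y_+^Ty_-+y_0^2$ and $\eta=\diag(I_m,0,-I_m)$. It is faithful on $N_\C$, which consists of the matrices
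\[
u=\begin{pmatrix}I_m&v&z\\0&1&-v^T\\0&0&I_m\end{pmatrix},\qquad z+z^T+vv^T=0.
\]
Multiplication by $N_\C^-$ on either side leaves the top right block unchanged. So $x(u)$ determines $z$, hence $vv^T$, hence $\pm v$. Conjugation by $c$ sends $(v,z)$ to $(-v,z)$, as required.
\end{proof}

\begin{prop}\label{Prop:dichotomy}
If condition (iv) of Theorem~\ref{Thm:4} holds, then $\mu$ is injective on $N^\times$. Otherwise there is a hidden symmetry other than the identity.
\end{prop}

\begin{proof}
Each irreducible factor of $X$ corresponds to one simple factor of $G_\C$, or to a conjugate pair of them. Its horospheres are flat if and only if $\n_\C$ is abelian in these simple factors. It is exceptional if and only if they are of type $(B_m,\alpha_m)$ with $m\geq3$ odd. Indeed, the real forms of type $B_m$ are the algebras $\mathfrak{so}(p,q)$, and the top eigenspace of $h$ in the vector representation is a real isotropic $m$-plane, which forces the split form. The first statement now follows from Lemma~\ref{Lem:cases}.

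Conversely, suppose every hidden symmetry is the identity. By Lemmas~\ref{Lem:rotation}, \ref{Lem:list} and~\ref{Lem:cases}, a factor of $X$ violating (iv) has $c^2=1$ in each of its one or two complex simple factors. Conjugate by $c$ in these factors. This acts by a sign on each eigenspace of $\ad h$ in the corresponding real ideal of $\g$, and trivially on the other ideals. It is therefore an automorphism of the real group $N$. It is nontrivial on $N$, hence on the dense set $N^\times$. By \eqref{Eqn:c} it is a hidden symmetry, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:4}]
Clearly (i) implies (ii). By Lemma~\ref{Lem:hidden} and Proposition~\ref{Prop:dichotomy}, (ii) implies (iv). By the same proposition, (iv) implies that $\mu$ is injective on $N^\times$, which is (iii). Finally (iii) gives \eqref{Eqn:Ptolemy}, which together with \eqref{Eqn:antisymmetry} proves (i).
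\end{proof}

The proof of Lemma~\ref{Lem:cases} shows how to compute $\mu^{-1}$. In the exceptional case, for instance, the top right block of $uu'$ is $z+z'-vv'^T$, so in the vector representation the correction term of Theorem~\ref{Thm:3} has rank one. The vectors $v,v'$ are determined up to sign by $z,z'$, and the spin decorations fix the signs.

\section{Hyperbolic geometry applications}\label{Sec:hyperbolic}

{\flushleft\textbf{Real hyperbolic spaces.}}
For $\hyp^3$ we have $G=SL(2,\C)$, $V=\C^2\oplus\overline{\C^2}$, $\A=\Mat_2(\C)$ and $\Pi=\diag(1,0)$. Equation \eqref{Eqn:S1} holds automatically and there are no unmarked indices, so spinors are nonzero columns $(\xi,\eta)$. With $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ the bracket is $\xi_1\eta_2-\eta_1\xi_2$, as in \cite{Mathews}.

For $\hyp^n$, the group $G$ is the group of Vahlen matrices over a Clifford algebra \cite{Ahlfors}. The algebra of these $2\times2$ matrices is the quotient of $\A$ which acts on the spin representations. There $\Pi=\diag(1,0)$, and the first column $(\xi,\eta)$ of $g$ determines the coset $gN$. So our spinor is determined by its image in this quotient, which is the Lipschitz spinor of \cite{MV,Zymaris}. The second row of $g^{-1}$ is $(-\eta^*,\xi^*)$, with $*$ denoting reversion, so the bracket becomes $\xi_1^*\eta_2-\eta_1^*\xi_2$. Here $\Pi+\Pi^\dagger=1$, and the correction term disappears.

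{\flushleft\textbf{Complex and quaternionic hyperbolic spaces.}}
Let $\F=\C$ or $\Q$ and $n\geq2$. The group $G=SU(n,1)$ or $Sp(n,1)$ preserves the form $\bar y_+y'_-+\bar y_-y'_+-\bar y_0^Ty'_0$ on $\F\oplus\F^{n-1}\oplus\F$. Take $h=\diag(1,0,-1)$, and let $w$ exchange $y_+$ with $y_-$ and negate one coordinate of $y_0$. One component of the spinor $g\Pi$ is the first column of $g$, a null vector. The top left entry of $\lambda_{12}$ is the Hermitian product of the two null vectors. For $SU(2,1)$ these data determine the spinor and the lambda length, as in the example of the introduction.

The group $N$ consists of the matrices
\[
u=\begin{pmatrix}1&\bar v^T&q(u)\\0&I&v\\0&0&1\end{pmatrix},\qquad 2\Re q(u)=|v|^2.
\]
The number $q(u)\in\F$ is the top left entry of $\mu(u)$, and
\begin{equation}\label{Eqn:defect1}
q(uu')-q(u)-q(u')=\bar v^Tv'.
\end{equation}

{\flushleft\textbf{The octonionic hyperbolic plane.}}
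Here $G=F_{4(-20)}$. Scale $h$ so that the eigenspaces $\g_j$ of $\ad h$ have $j=0,\pm1,\pm2$. Then $\dim\g_1=8$, $\dim\g_2=7$ and $\lev=\R h\oplus(\lev\cap\kk)$. Let $Y\mapsto Y^*$ be minus the Cartan involution. Let $\langle Y,Y'\rangle$ be the multiple of $(Y,Y'^*)$ for which $|h|^2=2$. Then $\ad Y^*$ is the adjoint of $\ad Y$. For $Y\in\g_j$ the element $[Y,Y^*]$ lies in $\lev\cap\p=\R h$, and pairing with $h$ gives $[Y,Y^*]=\frac j2|Y|^2h$.

For $\zeta\in\g_2$ and $v\in\g_1$ put $J_\zeta v=[v^*,\zeta]$. Then $\langle J_\zeta v,v'\rangle=\langle\zeta,[v,v']\rangle$, so $J_\zeta$ is skew, and
\[
|J_\zeta v|^2=\langle v^*,[[\zeta^*,\zeta],v^*]\rangle=|\zeta|^2|v|^2.
\]
This is the usual Heisenberg-type structure on $\n$ \cite{CDKR}. If $v\neq0$ and $\zeta_1,\dots,\zeta_7$ is an orthonormal basis of $\g_2$, then $v,J_{\zeta_1}v,\dots,J_{\zeta_7}v$ is an orthogonal basis of $\g_1$, consisting of vectors of length $|v|$.

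Identify the Euclidean space $\R\oplus\g_2$ with $\Oc$. For $u=\exp(v+z)$, with $v\in\g_1$ and $z\in\g_2$, put $q(u)=\frac14|v|^2+z$. The Baker--Campbell--Hausdorff formula gives $q(uu')-q(u)-q(u')=\frac12(\langle v,v'\rangle+[v,v'])$. Expanding $v'$ in the basis above yields
\begin{equation}\label{Eqn:defect2}
|q(uu')-q(u)-q(u')|^2=\tfrac14|v|^2|v'|^2=4\,\Re q(u)\,\Re q(u').
\end{equation}

\begin{lem}\label{Lem:octonion}
For $u\in N^\times$, the element $\mu(u)$ determines $q(u)$.
\end{lem}

\begin{proof}
Put $s=\frac14|v|^2$. We recover $s$ and $z$ from the endomorphism $R\zeta=\Ad(x(u))\zeta^*$ of $\g_2$. By \eqref{Eqn:aub}, $R\zeta$ is the $\g_2$-component of $\Ad(u)\zeta^*$. Since $[v,z]=0$,
\[
R\zeta=\tfrac12(\ad z)^2\zeta^*+\tfrac12(\ad v)(\ad z)(\ad v)\zeta^*+\tfrac1{24}(\ad v)^4\zeta^*.
\]
Differentiating $[z,[z,z^*]]=-2|z|^2z$ in the direction $\zeta$, and using $[z,\zeta]=0$, shows that the first term is $|z|^2\zeta-2\langle z,\zeta\rangle z$. Since $[v,\zeta^*]=-(J_\zeta v)^*$, the second term is $\frac12[v,J_zJ_\zeta v]$. Its inner product with $\zeta'$ is the skew form
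\[
\beta(\zeta,\zeta')=\tfrac12\langle J_zJ_\zeta v,J_{\zeta'}v\rangle.
\]

We claim the third term is $-s^2\zeta$. We may assume $v\neq0$. With $E=2v/|v|$, the triple $(E,2h,E^*)$ is an $\mathfrak{sl}_2$-triple for which $\zeta^*$ is a lowest weight vector of weight $-4$. So $\frac1{24}(\ad E)^4$ acts on $\zeta^*$ as does $\exp(\frac\pi2(E-E^*))\in K$. Hence the third term is $s^2S\zeta$ with $S$ orthogonal. Invariance of the Killing form shows that $S$ is symmetric. Moreover $Y=(\ad v)^2\zeta^*\in\lev$ is orthogonal to $h$, since $(\ad v)^2h=0$. Thus $Y^*=-Y$, and $\langle(\ad v)^4\zeta^*,\zeta\rangle=\langle Y,Y^*\rangle\leq0$. So $S=-1$.

The symmetric part of $R$ is therefore $\zeta\mapsto(|z|^2-s^2)\zeta-2\langle z,\zeta\rangle z$. Its eigenvalues and eigenspaces determine $s\geq0$ and $\pm z$. It remains to fix the sign when $z\neq0$.

Suppose $v\neq0$. The map $\zeta\mapsto J_\zeta v$ identifies $z^\perp$ with $\{v,J_zv\}^\perp$, which is invariant under the invertible map $J_z$. So $\beta$ is nondegenerate on $z^\perp$, and $\beta^3\wedge\langle z,\cdot\rangle$ is a volume form on $\g_2$. The pairs $(v,z)$ with both entries nonzero form a connected set, so they all give the same orientation. Hence $\beta$ fixes the sign of $z$.

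If $v=0$ then $x(u)=\exp(\frac\pi2(z-z^*/|z|^2))$, and changing the sign of $z$ inverts it. Its square is $\exp(\pi ih)$, which acts as $-1$ on $\g_1$. So again the two signs are distinguished.
\end{proof}

In all three cases, then, $q_{jk}=q(u^1_{jk})$ is an explicit function of $\mu(u^1_{jk})=\lambda_{j1}^{-1}\lambda_{jk}\lambda_{1k}^{-1}$.

\begin{prop}\label{Prop:rank_one}
Let $X$ be hyperbolic $n$-space over $\C$ or $\Q$ with $n\geq2$, or over $\Oc$ with $n=2$. The lambda lengths of a spin-decorated ideal tetrahedron satisfy
\[
|q_{02}-q_{03}-q_{32}|^2\leq4\,\Re q_{03}\,\Re q_{32},
\]
with equality when $n=2$.
\end{prop}

\begin{proof}
We have $u^1_{02}=u^1_{03}u^1_{32}$. Over $\Oc$ apply \eqref{Eqn:defect2}. Over $\C$ and $\Q$ apply the Cauchy--Schwarz inequality to \eqref{Eqn:defect1}; it is an equality when $v,v'\in\F^1$.
\end{proof}

\section{Cluster algebra applications}\label{Sec:cluster}

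Suppose the conditions of Theorem~\ref{Thm:4} hold. For a family $(\lambda_{ij})_{i\neq j}$ in $L$, with $1\leq i,j\leq d$, write $t^i_{jk}=\lambda_{ji}^{-1}\lambda_{jk}\lambda_{ik}^{-1}$. The \emph{antisymmetry}, \emph{triangle} and \emph{Ptolemy relations} are
\begin{equation}\label{Eqn:relations}
w\lambda_{ji}=(w\lambda_{ij})^{-1},\qquad t^i_{jk}\in\mu(N^\times),\qquad \mu^{-1}(t^i_{jl})=\mu^{-1}(t^i_{jk})\,\mu^{-1}(t^i_{kl}),
\end{equation}
for distinct indices. In $\hyp^n$ the triangle relation says that $t^i_{jk}$ is a paravector, and the Ptolemy relation says that these paravectors add. In $\hyp^3$ the triangle relation is automatic, and what remains is $\lambda_{ji}=-\lambda_{ij}$ together with the Pl\"ucker relations.

\begin{proof}[Proof of Theorem~\ref{Thm:5}]
Suppose the conditions hold, and two $d$-gons have the same lambda lengths on the edges of the triangulation. By Theorem~\ref{Thm:4}(iii), each triangle of the first is carried to the corresponding triangle of the second by an element of $G$. Since $G$ acts freely on opposite pairs, these elements agree for adjacent triangles. So they all agree.

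The lambda lengths of a $d$-gon satisfy \eqref{Eqn:relations}, by \eqref{Eqn:antisymmetry} and \eqref{Eqn:hlength}. Conversely, take a solution of \eqref{Eqn:relations}. For distinct $j,k\geq2$ put $u_{jk}=\mu^{-1}(t^1_{jk})$, and put $u_{jj}=1$. By antisymmetry,
\[
x(u_{jk})=t^1_{jk}w^{-1}=(w\lambda_{1j})(w\lambda_{jk})(w\lambda_{k1})=x(u_{kj})^{-1}.
\]
Since $x(u^{-1})=x(u)^{-1}$ by \eqref{Eqn:aub}, injectivity gives $u_{kj}=u_{jk}^{-1}$. With the Ptolemy relation we obtain $u_{2j}^{-1}u_{2k}=u_{jk}$ for all $j,k\geq2$. Now put $W_1=N$ and $W_j=u_{2j}w\lambda_{1j}N$. Then $f_{1j}=u_{2j}$, so by \eqref{Eqn:hlength} and Theorem~\ref{Thm:2} these horospheres are pairwise opposite and have the given lambda lengths.

Finally suppose the conditions fail. By Proposition~\ref{Prop:dichotomy} there is a hidden symmetry $\psi\neq\mathrm{id}$. Choose a vertex $k$ lying in only one triangle $ijk$ of the triangulation, and consider the $d$-tuples which are opposite along all edges of the triangulation. Move $W_k$ alone, keeping $\lambda_{ik}$ fixed and replacing $u^i_{jk}$ by $\psi(u^i_{jk})$. This is a homeomorphism of the space of such tuples. It preserves the lambda lengths on the triangulation, and moves every point of a nonempty open set. As the $d$-gons form a dense open subset, it carries some $d$-gon to a different one. The two share $W_i$ and $W_j$, so by freeness they are not related by $G$.
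\end{proof}

\end{document}
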